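\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Visibility implies Tipler strength of the central singularity in spherical collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Globally visible, Tipler strong singularities have been obtained in dust collapse by tuning the initial data at the center. We show that neither the tuning nor the restriction to dust is needed. Consider the spherical collapse of type I matter with nonnegative mass and covered noncentral singularities, whose radial pressure does not exceed its density and which obeys the strong energy condition with a uniform margin. If the central singularity is visible, then it is Tipler strong along every causal geodesic emerging from it, except possibly the radial ones that start on the Cauchy horizon. It is strong along all emerging geodesics exactly when $\int F\,dR/R^2$ diverges on that horizon, where $F$ is the mass function and $R$ the physical radius. The proof assumes no equation of state and no expansion of the data. It follows that an open set of smooth spherical dust data, including bound and unbound clouds, forms a singularity that is Tipler strong along light rays reaching infinity. An example with pressure and a time-dependent mass function is also given.

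\medskip
\noindent\textbf{key words}: Cosmic Censorship, Gravitational Collapse, Naked Singularity, Tipler Strength.
\end{abstract}
\maketitle

\section{Introduction}

A cloud of matter that cannot resist its own gravity ends in a spacetime singularity. In the homogeneous dust model of Oppenheimer and Snyder \cite{os}, no signal leaves this singularity, and Penrose \cite{penrose} conjectured that the singularities of collapse are always hidden from distant observers. Inhomogeneous dust behaves differently. Eardley and Smarr \cite{es}, Christodoulou \cite{chr}, and Joshi and Dwivedi \cite{jd,dj97} found that light can leave the central singularity and reach infinity. Ortiz and Sarbach \cite{ortiz} gave bounds on smooth data that guarantee this in bound collapse.

How seriously such examples should be taken depends on the strength of the singularity. Let $\gamma$ be a causal geodesic with tangent $K$ that leaves the singularity at affine parameter $\lambda=0$. The Jacobi fields orthogonal to $\gamma$ that vanish at a given point span a volume $V(\lambda)$, or an area if $\gamma$ is null. The singularity is \emph{Tipler strong along $\gamma$} if $\liminf_{\lambda\to0}V=0$ for every choice of that point, and weak along $\gamma$ otherwise \cite{tipler,ck,nolan2}. With $\Psi=R_{ij}K^iK^j$, the test in common use is the sufficient condition
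\begin{equation}\label{pointwise}
\lim_{\lambda\to0}\lambda^2\Psi>0 .
\end{equation}

For generic smooth dust data this test fails on the first escaping light ray \cite{newman}. It holds there if the first two derivatives of the collapse time vanish at the center and the third is large enough \cite{jd}. Mosani, Dey and Joshi \cite{mdj} imposed this tuning and gave numerical examples of globally visible strong singularities in slightly bound collapse. They left open the unbound case, and the case in which pressure makes the mass function vary with time.

More is known along particular geodesics. Condition (\ref{pointwise}) has been studied in self-similar collapse \cite{jd92}, and along rays with a definite power-law tangent in models with pressure \cite{hni,giambo,solanki}. Among these, Giamb\`o \cite{giambo} also treated global visibility, again with third-order tuning. Deshingkar, Joshi and Dwivedi \cite{djd} showed that the dust singularity is always strong along certain timelike geodesics. Deshingkar and Joshi \cite{dj} found that the later rays in generic dust collapse follow the apparent horizon, and noted that they meet Kr\'olak's weaker criterion. They regarded a check of Tipler's condition along all geodesics as impracticable, since the geodesics cannot be integrated.

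The closest general results are those of Nolan \cite{nolan1,nolan2} and Deshingkar \cite{desh}. Nolan proved that a radial null geodesic is weak exactly when $dR/d\lambda$ has a finite nonzero limit. He also proved that one Jacobi field tends to zero on any nonradial geodesic, which leaves the volume undetermined. Deshingkar argued that at most one ray from a null singularity has finite redshift. Infinite redshift, however, does not imply strength (see Sec.~V).

Here we prove that, for a wide class of matter, a visible central singularity is Tipler strong along all emerging causal geodesics, with the possible exception of radial ones that start on the Cauchy horizon. We also determine exactly when an exception occurs. Thus the tuning of \cite{mdj} matters only for the first instant at which the singularity is seen. No geodesic equation has to be solved.

The paper is organized as follows. Section II gives the field equations and the hypotheses. Section III describes the rays that leave the singularity and constructs globally visible examples. Section IV proves the main theorem and applies it to these examples. Section V contains concluding remarks. We set $8\pi G=c=1$.

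\section{Collapsing type I spacetime}

In comoving coordinates the metric is
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\psi}dr^2+R^2d\Omega^2 .
\end{equation}
The stress tensor is $\mathrm{diag}(\rho,p_r,p_t,p_t)$ in the orthonormal frame with $e_0=e^{-\nu}\partial_t$ and $e_1=e^{-\psi}\partial_r$. A prime denotes $\partial_r$. Define $U$, $E$, $y$ and the Misner-Sharp mass function $F$ by
\begin{equation}
U=-e_0R,\qquad E=e_1R,\qquad y=E^2-U^2=1-\frac FR .
\end{equation}
If $D$ is the connection of the $(t,r)$ part of the metric, Einstein's equations give the frame components \cite{hayward}
\begin{equation}\label{hess}
D_0D_0R=-\frac{F}{2R^2}-\frac{Rp_r}{2},\qquad
D_1D_1R=\frac{F}{2R^2}-\frac{R\rho}{2},\qquad D_0D_1R=0 ,
\end{equation}
and therefore
\begin{equation}\label{mass}
e_0F=p_rR^2U,\qquad e_1F=\rho R^2E .
\end{equation}

Throughout we assume $\rho\ge0$ and, for some constant $\kappa>0$,
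\begin{equation}\label{energy}
p_r\le\rho,\qquad \rho+p_r\ge\kappa\rho,\qquad \rho+p_t\ge\kappa\rho,\qquad \rho+p_r+2p_t\ge2\kappa\rho .
\end{equation}
In particular $|p_r|\le\rho$. Dust, and every perfect fluid with $0\le p\le\rho$, satisfies (\ref{energy}) with $\kappa=1/2$.

Consider a future-directed causal geodesic with angular momentum $L$ and $K_iK^i=-\epsilon$, where $\epsilon$ is $0$ or $1$. Its frame components satisfy
\begin{equation}
N^2:=(K^0)^2-(K^1)^2=\epsilon+\frac{L^2}{R^2},
\end{equation}
so that
\begin{equation}\label{psi}
\Psi=\frac\epsilon2(\rho+p_r+2p_t)+(\rho+p_r)(K^1)^2+(\rho+p_t)\frac{L^2}{R^2}\ \ge\ \kappa\rho\,(K^0)^2 .
\end{equation}
A subscript $\lambda$ denotes the derivative along the geodesic. By a \emph{ray} we mean an outgoing radial null geodesic. On a ray,
\begin{equation}\label{ray}
R_\lambda=(E-U)K^0,\qquad R_{\lambda\lambda}=-\tfrac12\Psi R ,
\end{equation}
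so $R$ is a concave function of $\lambda$.

We call the solution a \emph{collapse} if it has the following properties.
\begin{itemize}
\item[(C1)] The metric is smooth on $\mathcal D=\{0<r\le r_c,\ 0\le t<t_s(r)\}$, where the singularity curve $t_s$ is positive and continuous on $[0,r_c]$. The radius $R$ is positive on $\mathcal D$ and extends continuously to its closure, with $R=0$ on $r=0$ and on $t=t_s(r)$.
\item[(C2)] $F\ge0$, and $F>R$ near each point of the singularity curve with $r>0$.
\item[(C3)] No shell expands, i.e., $U\ge0$.
\end{itemize}
If $p_r\ge0$ and $F>0$ initially, (C2) follows from (C1), (C3) and Eq.~(\ref{mass}).

Write $t_0=t_s(0)$. A future-directed causal geodesic, defined for $0<\lambda\le\lambda_1$, is \emph{emerging} if $(t,r)\to(t_0,0)$ as $\lambda\to0$. A ray with this past limit is \emph{singular}. By concavity of $R$ it has finite affine length, so it is emerging. The singularity is \emph{visible} if some emerging geodesic exists.

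When discussing global visibility, we take $p_r=0$ at $r_c$ and attach a Schwarzschild exterior. The singularity is \emph{globally visible} if a singular ray reaches $r_c$ with $E>U$, since that ray then continues to infinity.

\section{Global visibility}

\subsection{The family of singular rays}

We first show that singular rays always fill a region of a special kind. A \emph{singular band} is a region with coordinates $(u,R)\in[u_0,u_1]\times(0,\delta]$, where $u_0<u_1$, such that:
\begin{itemize}
\item the curves of constant $u$ are rays, and $u$ increases to the future;
\item $E>|U|$ and $F\ge0$, so that $0<y\le1$;
\item for each $\eta>0$, some ingoing radial null geodesic runs from $u=u_0$ to $u=u_1$ within $R\le\eta$.
\end{itemize}
The last property says that the boundary $R=0$ is null rather than timelike.

\medskip\noindent\textbf{Lemma 1.} \emph{In a collapse, let $\gamma$ be a future-directed causal curve with past limit $(t_0,0)$.}

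(i) \emph{The ray through any point of $\gamma$ is singular. So is any ray that is later than a singular ray.}

(ii) \emph{There is a first singular ray $\gamma_0$. An initial piece of $\gamma$ lies in a singular band made of singular rays, whose edge $u=u_0$ is $\gamma_0$.}

\medskip
The comparison behind (i) is standard \cite{mn,ggmp}.

\medskip\noindent\emph{Proof.} Rays are the solutions of $dt/dr=e^{\psi-\nu}$. They do not cross one another, and a future-directed causal curve that is strictly later than a ray stays so.

(i) A ray followed to the past cannot end on the singularity curve at $r>0$. If it did, then $R\to0$ and concavity would give $R_\lambda>0$ near that end. Hence $E>U\ge0$ and $F<R$ there, contrary to (C2). So a ray that keeps $t>t_0$ extends to $r\to0$, and it is singular because $t_0<t<t_s(r)$. This covers rays later than a singular ray.

Now suppose that the ray through a point $x$ of $\gamma$ reached $t=t_0$ at some $r_*>0$. Since $t>t_0$ on $\gamma$, the curve $\gamma$ would be strictly later than this ray at its last passage through $r_*$ before $x$. It could then not meet the ray at $x$.

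(ii) Let $r_1$ be the radial coordinate of $x$, and label rays by the time $u$ at which they cross $r_1$. Take $u_1$ slightly larger than the label of $x$. A ray with $t_0\le u\le u_1$ fails to be singular exactly when it reaches $t<t_0$ at positive $r$. This is an open condition, so by (i) the singular labels form an interval $[u_0,u_1]$ with $u_0<u_1$. An initial piece of $\gamma$ is no later than the ray through $x$, and the rays through its points are singular. It therefore lies between the rays $u_0$ and $u_1$.

Choose $\delta>0$ smaller than the value of $R$ at $(t,r)=(u_1,r_1)$. By (C3), every ray with $u\in[u_0,u_1]$ has $R>\delta$ at $r_1$. By concavity, $R_\lambda>0$ at all its earlier points with $R\le\delta$. There $E>U\ge0$, and $(u,R)$ are coordinates.

Finally, start an ingoing radial null geodesic at a point $(t_*,r_*)$ of $\gamma_0$. Along it $r$ decreases and $t\ge t_*>t_0$. Since $t\to t_0$ on the ray $u_1$ as $r\to0$, the geodesic meets that ray. The supremum of $R$ on the way tends to zero as $r_*\to0$, by (C1). \hfill$\square$

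\medskip
The ray $\gamma_0$ generates the Cauchy horizon. Along an emerging geodesic $u$ is nondecreasing, so it has a limit $u_*\ge u_0$ as $\lambda\to0$. We say that the geodesic \emph{starts on the Cauchy horizon} if $u_*=u_0$.

\subsection{Globally visible examples}

By Lemma 1(i), the singularity is globally visible if a timelike curve runs from it to a point of the surface where $E>U$. We use the curve $R=2F$. Comparison curves of this kind are a known tool \cite{ggmp}. The aim here is to have explicit data, with either sign of the velocity function, to which Sec.~IV applies.

For dust, write $F=r^3M(r)$, $E^2=1+f$, $f=r^2b(r)$ and $R=rv$. The solution has $\nu=0$, $e^\psi=R'/E$ and
\begin{equation}\label{ltb}
t=\int_v^1\frac{dx}{\sqrt{M/x+b}} .
\end{equation}
Differentiating at fixed $t$ gives $v'=J\sqrt{M/v+b}$, where
\begin{equation}
J(v,r)=-\frac12\int_v^1\frac{M'/x+b'}{(M/x+b)^{3/2}}\,dx .
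\end{equation}
If $M'+xb'\le0$ for $0\le x\le1$, then $R'\ge v>0$ and shells do not cross. If also $M>0$, $M+b>0$, $1+f>0$ and $F'\ge0$, the solution is a collapse.

Let $t=\tau(r)$ be the curve $R=2F$, i.e., $v=2r^2M$. On it $E^2-U^2=1/2$, and
\begin{equation}
\tau'=J-\frac{2r^2(2M+rM')}{U},\qquad R'=2F'+U\tau' .
\end{equation}
Hence $E\tau'-R'=(E-U)\Delta$, where
\begin{equation}\label{delta}
\Delta=J-\frac{2r^2(2M+rM')}{U}-4(E+U)F' .
\end{equation}
The curve is timelike and future directed wherever $\Delta>0$.

\medskip\noindent\textbf{Proposition 1.} \emph{Let $n=2$ or $3$, let $M=1-Ar^n$, and let $b>-n/(n+3)$ be constant. End the cloud where the density vanishes, at $r_c^n=3/[(n+3)A]$. If}
\begin{equation}\label{small}
r_c^3\le\frac{n}{32(n+3)\beta},\qquad \beta=\bigl(1+\max(b,0)\bigr)^{3/2},
\end{equation}
\emph{then the singularity is globally visible. For $n=2$ this remains true for all smooth even functions $M,b$ with $F'\ge0$ that are close enough to the given ones in $C^2[0,r_c]$.}

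\medskip\noindent\emph{Proof.} We have $n/(n+3)\le M\le1$, and (\ref{small}) gives $r_c\le1/4$ and $|f|\le1/16$. So the solution is a collapse, and $R>2F$ initially. On $R=2F$,
\begin{equation}
J=\frac{nAr^{n-1}}2\int_{2r^2M}^1\frac{\sqrt x\,dx}{(M+bx)^{3/2}}
\ge\frac{nAr^{n-1}}{3\beta}\bigl(1-2^{3/2}r^3\bigr)\ge30\,r^2\Bigl(\frac{r_c}r\Bigr)^{3-n}.
\end{equation}
Also $\sqrt7/4\le U\le3/4$ and $E\le\sqrt{17}/4$ there. The two subtracted terms in (\ref{delta}) thus add up to at most $r^2[4/U+12(E+U)]<28r^2$, and
\begin{equation}\label{margin}
\Delta\ge2r^2(r_c/r)^{3-n}>0 .
\end{equation}

For $n=2$ this reads $\Delta/r\ge2r_c$. An even perturbation that is small in $C^2$ changes $M$, $b$, $M'/r$ and $b'/r$ by uniformly small amounts. Both $\Delta/r$ and $(M'+xb')/r$ depend continuously on these quantities, so they keep their signs. \hfill$\square$

\medskip
For $n=3$ these are the data of \cite{mdj} with $F_0=1$ and $F_3=-A$, and (\ref{small}) becomes $A\ge32\beta$. This includes all the unbound models with $F_3\le-50$ in Table I of \cite{mdj}, which are reported there as hidden. The table compares the starting time of the event horizon with $2/3$, whereas Eq.~(\ref{ltb}) gives $t_0=2/3-b/5+O(b^2)$.

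Pressure can be added as follows. Take $M$ as in Proposition 1 with $n=2$ and $b=0$. Let $\chi(r)\ge0$ be smooth, equal to $1$ near $r=0$ and to $0$ near $r_c$. For a small constant $q>0$, set
\begin{equation}\label{press}
\nu=0,\qquad e^\psi=R',\qquad R=rW^{2/3},\qquad W=1-\tfrac32t\sqrt M-\tfrac34qt^2\chi .
\end{equation}
Then $E=1$, and the stress tensor is diagonal. With $m=\sqrt M+qt\chi$ and $Z=3W+2rW'$, one has $F=r^3m^2$ and $R'=Z/(3W^{1/3})$. Equation (\ref{mass}) and the conservation law $p_t=p_r+Rp_r'/(2R')$ give
\begin{equation}
\rho=\frac{3m(3m+2rm')}{WZ},\qquad p_r=\frac{2q\chi}{W},\qquad p_t=p_r+\frac{3qr(\chi'W-\chi W')}{WZ}.
\end{equation}
For small $q$ we have $W'\ge0$, so $Z>0$. Also $3m+2rm'$ has a positive lower bound on the support of $\chi$. Hence $|p_r|,|p_t|\le Cq\rho$ for a constant $C$, and (\ref{energy}) and (C1)--(C3) hold. The mass function depends on time, the pressure diverges at the singularity, and the exterior is Schwarzschild.

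The curve $R=2F$ is now $W=2^{3/2}r^3m^3$. By the implicit function theorem, its time $\tau$ is smooth in $(q,r)$ up to $r=0$, with $\tau'(0)=0$. Along it, $\tau'-R'=(1-2^{-1/2})\tau'-2\,dF/dr$ is smooth and vanishes at $r=0$. At $q=0$ its quotient by $r$ has a positive lower bound, by (\ref{margin}). The curve therefore stays timelike for small $q$, and the singularity is globally visible.

\section{Strength of the singularity}

In place of (\ref{pointwise}) we use the integral
\begin{equation}
I(\gamma)=\int_0^{\lambda_1}\lambda\Psi\,d\lambda .
\end{equation}
Clarke and Kr\'olak \cite{ck} showed that, for $\Psi\ge0$,
\begin{equation}\label{ckc}
I(\gamma)=\infty\quad\Longrightarrow\quad\text{the singularity is Tipler strong along }\gamma .
\end{equation}
We recall the reason. Put $x=V^{1/d}$, with $d=3$ for timelike and $d=2$ for null geodesics. If $\liminf V>0$, then $x\ge c>0$ on some interval $(0,\lambda_2]$, and the Raychaudhuri equation gives $x_{\lambda\lambda}\le-c\Psi/d$ there. Integrating twice from $\lambda_2$ and using $I=\infty$ gives $x\to-\infty$, which is absurd.

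The argument has three steps. Finite $I$ forces the mass along a geodesic to be small. A ray along which the mass is this small is weak. Finally, weak rays cannot fill an interval of a singular band.

\subsection{A single geodesic}

For small $s>0$, let $\lambda_s$ be the first value of $\lambda$ at which $R=s$. The letter $C$ denotes constants that may depend on the geodesic.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\gamma$ be a future-directed causal geodesic in a region where $E>|U|$ and $F\ge0$. Suppose that $R\to0$ as $\lambda\to0$ and that $I(\gamma)<\infty$. Then $\gamma$ is radial and $R_\lambda$ is bounded. If also $U\ge0$ on $\gamma$, then}
\begin{equation}\label{pot}
\int_0F\bigl(\gamma(\lambda_s)\bigr)\,\frac{ds}{s^2}<\infty .
\end{equation}

\noindent\emph{Proof.} Let $\omega=EK^0-UK^1>0$ be the energy with respect to the Kodama vector $\xi=Ee_0+Ue_1$ \cite{kodama}. Since $R_\lambda=EK^1-UK^0$,
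\begin{equation}\label{alg}
\omega^2-R_\lambda^2=yN^2,\qquad \omega K^0-R_\lambda K^1=EN^2 .
\end{equation}
In particular $|R_\lambda|\le\omega$.

We can write $\omega=({*K})^aD_aR$, where the two-dimensional dual $*$ exchanges the two frame components. The projected geodesic equation is $K^aD_aK^b=L^2R^{-3}D^bR$, and $*DR$ is orthogonal to $DR$. Hence Eqs.~(\ref{hess}) and (\ref{psi}) give
\begin{equation}\label{omega}
\omega_\lambda=K^a({*K})^bD_aD_bR=-\tfrac12R(\rho+p_r)K^0K^1,\qquad |\omega_\lambda|\le\frac{R\Psi}{\kappa}.
\end{equation}

\emph{Bounds on $R$ and $\omega$.} Decrease $\lambda_1$ until $I(\gamma)\le\kappa/4$, and put $\omega_1=\omega(\lambda_1)$. Integrating (\ref{omega}) from $\lambda_1$, and then $R_\lambda\le\omega$ from $0$, gives
\begin{equation}
R(\lambda)\le\omega_1\lambda+\frac1\kappa\int_0^{\lambda_1}\min(\sigma,\lambda)\,R(\sigma)\Psi(\sigma)\,d\sigma .
\end{equation}
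For $\eta>0$ let $S=\sup R(\lambda)/(\lambda+\eta)$, which is finite. Because $\min(\sigma,\lambda)(\sigma+\eta)\le\sigma(\lambda+\eta)$, we get $S\le\omega_1+S/4$. Letting $\eta\to0$ and returning to (\ref{omega}),
\begin{equation}\label{bounds}
R\le\tfrac43\omega_1\lambda,\qquad \tfrac23\omega_1\le\omega\le\tfrac43\omega_1 .
\end{equation}
In particular $R_\lambda$ is bounded.

\emph{Bound on the mass.} If $\gamma$ is timelike or nonradial, then $N^2\ge1$ near $\lambda=0$, and (\ref{alg}) gives $E\le2\omega K^0$. Otherwise $\gamma$ is a ray, and only (\ref{pot}) remains to be proved, so we may assume $U\ge0$. Then $E\le E+U=y/(E-U)\le K^0/\omega$. In both cases $E\le CK^0$ near $\lambda=0$. Equations (\ref{mass}), (\ref{psi}) and (\ref{bounds}) now give
\begin{equation}
|F_\lambda|\le2\rho R^2EK^0\le CR^2\Psi\le C\lambda R\Psi .
\end{equation}
Since $0\le F<R\to0$, it follows that
\begin{equation}\label{Fs}
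F\bigl(\gamma(\lambda_s)\bigr)\le C\int_0^{\lambda_s}\lambda R\Psi\,d\lambda .
\end{equation}

Here $R\le s$ on the range of integration, and $\lambda_s\to0$ as $s\to0$. So the right side is $o(s)$, and $y\to1$ at the points $\gamma(\lambda_s)$. At these points (\ref{alg}) gives $\omega^2\ge yL^2/s^2$. As $\omega$ is bounded, $L=0$.

Finally, multiply (\ref{Fs}) by $s^{-2}$ and exchange the integrals. Since $\lambda<\lambda_s$ implies $s>R(\lambda)$, the integral in (\ref{pot}) is at most
\[
C\int_0^{\lambda_1}\lambda R\Psi\int_{R(\lambda)}^\infty\frac{ds}{s^2}\,d\lambda=C\,I(\gamma)<\infty .\qquad\square
\]

\subsection{The rays of a singular band}

In a singular band the metric has the form
\begin{equation}
ds^2=-yB^2du^2-2B\,du\,dR+R^2d\Omega^2,\qquad B>0 .
\end{equation}
The affine parameter of a ray obeys $d\lambda=B\,dR$, and ingoing radial null geodesics obey $dR/du=-yB/2$. The coordinate vectors are $\partial_R=(e_0+e_1)/(E-U)$ and $\partial_u=B\xi$. Define the nonnegative functions
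\begin{equation}
a_\pm=\frac{R^2(\rho+p_r)}{2(E\mp U)^2},\qquad h=\frac{R^2(\rho-p_r)}2 .
\end{equation}
Equations (\ref{ray}) and (\ref{mass}) become
\begin{align}
R\,\partial_RB&=a_+B,\label{B}\\
\partial_RF&=ya_++h,\label{FR}\\
\partial_uF&=BR^2(\rho+p_r)EU=\tfrac12By^2(a_+-a_-).\label{Fu}
\end{align}
Since $y\sqrt{a_+a_-}=R^2(\rho+p_r)/2$, the energy conditions give
\begin{equation}\label{h}
h\le R^2\rho\le\frac2\kappa\,y\sqrt{a_+a_-} .
\end{equation}
By (\ref{B}), the limit $B_0(u)=\lim_{R\to0}B(u,R)\ge0$ exists. We also set
\begin{equation}
P(u)=\int_0^\delta\frac{F(u,R)}{R^2}\,dR .
\end{equation}

\noindent\textbf{Lemma 3.} \emph{For a ray of a singular band, the following are equivalent:} (i) \emph{the singularity is weak along it;} (ii) $B_0>0$; (iii) $I<\infty$. \emph{If $U\ge0$ on the ray, they are also equivalent to} (iv) $P<\infty$.

\medskip\noindent\emph{Proof.} The equivalence of (i) and (ii) is Nolan's \cite{nolan1,nolan2}. The Jacobi fields vanishing at $R=R_1$ have length proportional to $R\int_R^{R_1}B\,ds/s^2$, and this tends to $B_0$.

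By (\ref{ckc}), (i) implies (iii). Since $R_\lambda=1/B$, Lemma 2 shows that (iii) implies (ii), and also (iv) when $U\ge0$.

Assume (iv). By (\ref{FR}), $F$ is nondecreasing along the ray, so $F(R)/R\le2\int_R^{2R}F\,ds/s^2\to0$. Thus $y\to1$, and
\[
\int_0^\delta ya_+\frac{dR}R\le\int_0^\delta\partial_RF\,\frac{dR}R=\frac{F(\delta)}\delta+P<\infty .
\]
Equation (\ref{B}) then gives (ii). \hfill$\square$

\medskip
The next result is where the null character of the singularity enters. It needs no assumption on the sign of $U$.

\medskip\noindent\textbf{Proposition 2.} \emph{In a singular band, $B_0(u)=0$ for almost every $u$. Hence the singularity is Tipler strong along almost every ray of the band.}

\medskip\noindent\emph{Proof.} For $0<\eta\le\delta$ and a function $g\ge0$, write
\[
\langle g\rangle_\eta=\int_{u_0}^{u_1}\!\!\int_0^\eta gB\,\frac{dR}R\,du .
\]
By (\ref{B}) and dominated convergence,
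\begin{equation}
Q(\eta):=\langle a_+\rangle_\eta=\int_{u_0}^{u_1}\bigl[B(u,\eta)-B_0(u)\bigr]du\ \to\ 0\qquad(\eta\to0).
\end{equation}
Integrate (\ref{Fu}) over $u$ at fixed $R$. Since $y\le1$ and $0\le F<R$,
\[
\int_{u_0}^{u_1}By^2a_-\,du\le\int_{u_0}^{u_1}Ba_+\,du+2R .
\]
Therefore $\langle y^2a_-\rangle_\eta\le Q+2\eta$. By (\ref{h}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{hsmall}
\langle h\rangle_\eta\le\frac2\kappa\sqrt{Q(Q+2\eta)}\ \to\ 0\qquad(\eta\to0).
\end{equation}

Equations (\ref{B}) and (\ref{FR}) give $\partial_R(RyB)=B(1-h)$, and $RyB\to0$ as $R\to0$. So, for all $R\le\eta$,
\begin{equation}\label{speed}
yB=\frac1R\int_0^RB(1-h)\,ds\ \ge\ B_0(u)-\int_0^\eta Bh\,\frac{ds}s .
\end{equation}
Take an ingoing radial null geodesic that crosses the band within $R\le\eta$. Along it $R$ drops by $\frac12\int yB\,du$, and this drop is at most $\eta$. Hence (\ref{speed}) gives
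\[
\int_{u_0}^{u_1}B_0\,du\le2\eta+\langle h\rangle_\eta .
\]
Letting $\eta\to0$ and using (\ref{hsmall}) proves the claim. \hfill$\square$

\subsection{The main result}

\noindent\textbf{Theorem.} \emph{Consider a collapse obeying} (\ref{energy}) \emph{whose central singularity is visible. Let $\gamma_0$ be the first singular ray.}

(a) \emph{Every emerging causal geodesic that is nonradial, or does not start on the Cauchy horizon, has $I=\infty$. The singularity is Tipler strong along all these geodesics, and in particular along every singular ray other than $\gamma_0$.}

(b) \emph{The singularity is Tipler strong along every emerging causal geodesic, without exception, if and only if}
\begin{equation}\label{crit}
\int_0\frac{F}{R^2}\,dR=\infty\quad\text{along }\gamma_0 .
\end{equation}

(c) \emph{If the singularity is globally visible, then a continuum of rays reaches infinity after $\gamma_0$. Every such ray is singular, and the singularity is Tipler strong along it.}

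\medskip\noindent\emph{Proof.} Let $\gamma$ be an emerging geodesic with $I(\gamma)<\infty$. Place an initial piece of it in the band of Lemma 1. By Lemma 2, $\gamma$ is radial and satisfies (\ref{pot}).

Let $u_*$ be the past limit of $u$ on $\gamma$, so that $u\ge u_*$ along $\gamma$. By (C3) and (\ref{Fu}), $\partial_uF\ge0$. Hence, for small $s$,
\[
F(u,s)\le F\bigl(\gamma(\lambda_s)\bigr)\qquad\text{for all }u\in[u_0,u_*].
\]
So $P(u)<\infty$ on $[u_0,u_*]$, and Lemma 3 gives $B_0>0$ there. Proposition 2 then forces $u_*=u_0$.

Thus $I(\gamma)<\infty$ is possible only if $\gamma$ is radial, $\gamma$ starts on the Cauchy horizon, and $P(u_0)<\infty$. Together with (\ref{ckc}), this proves (a) and the sufficiency of (\ref{crit}). If $P(u_0)<\infty$, the singularity is weak along $\gamma_0$ by Lemma 3, which completes (b).

For (c), the condition $E>U$ at the surface is open in $t$, so all rays slightly later than an escaping singular ray also escape. Every ray later than $\gamma_0$ is singular by Lemma 1(i), and (a) applies. \hfill$\square$

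\medskip
We now apply the theorem to the examples of Sec.~III.

\emph{Third-order data.} Take $n=3$ in Proposition 1, i.e., $b>-1/2$ and $A\ge32\beta$. Equation (\ref{ltb}) gives $t_s(r)-t_0=O(r^3)$ and $t_s(r)-t\ge cv^{3/2}$ for some $c>0$. On $\gamma_0$ we have $t>t_0$, so $v=O(r^2)$. Thus $F/R$ has a positive lower bound, and (\ref{crit}) holds. The singularity is globally visible and Tipler strong along \emph{every} emerging timelike or null geodesic. This holds in bound, marginally bound and unbound collapse.

\emph{Smooth data.} For $n=2$, Proposition 1 and part (c) give a $C^2$-open set of smooth dust data whose singularity is Tipler strong along rays that reach infinity. No coefficient is tuned.

These data also show that the exception in (a) is needed. Take $M=1-Ar^2$ and $b$ constant, and consider the curve $v=cr^{4/3}$ near $r=0$. Along it
\[
\frac{dt}{dr}=J-\frac{dv/dr}{\sqrt{M/v+b}} .
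\]
After division by $r$, the first term has a positive limit and the second tends to $\frac43c^{3/2}$. So $dt/dr\ge c_1r$ with $c_1>0$ if $c$ is small. Moreover $R'=O(r^{4/3})+U\,dt/dr$, with $U\to0$ and $E\to1$. The curve is therefore timelike near $r=0$, and by Lemma 1 it is no earlier than $\gamma_0$. Hence $R\ge cr^{7/3}$ and $F=O(R^{9/7})$ on $\gamma_0$. Condition (\ref{crit}) fails and the first ray is weak, in agreement with \cite{newman}.

\emph{Pressure.} Parts (a) and (c) apply to the solution (\ref{press}). Its singularity is globally visible and Tipler strong along the escaping rays after the first, and its mass function varies with time.

\section{Concluding Remarks}

\begin{enumerate}
\item In \cite{mdj}, strength is treated as an extra requirement that selects special initial data. For the collapses considered here it follows from visibility. A distant observer can receive at most one weak radial wave front from the singularity, and all the later ones are strong. In particular, a version of weak cosmic censorship that forbids only singularities that are Tipler strong along an escaping ray fails for an open set of smooth spherical dust data.

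\item The margin $\kappa>0$ cannot be dropped from Proposition 2. Consider the static null singularity of \cite{jdjb} with unit mass, for which $B=1$ and $y=R^2/(R+1)^2$. Here $F>0$ and
\[
\rho=-p_r=\frac{3R+1}{R^2(R+1)^3},\qquad p_t=\frac3{(R+1)^4},
\]
so the dominant and strong energy conditions hold. Since $\int_0dR/y$ diverges, every bounded interval of $u$ gives a singular band. Yet $B_0=1$, and all rays are weak.

\item In a collapse, $(E-U)^2\le y\le1$ in the band, so $K^0\ge1/B$ on each ray. Every strong ray is therefore infinitely redshifted relative to comoving sources, consistent with \cite{desh}. The converse needs a condition on the matter: in the preceding example, $K^0=y^{-1/2}$ diverges on rays that are weak.

\item Parts (a) and (b) of the theorem are local, since $r_c$ may be replaced by any smaller radius. Even without (C3), the singularity of a singular band is strong along every nonradial causal geodesic that leaves it within the band, and along almost every ray. This follows from Lemma 2 and Proposition 2. We do not know whether ``almost every'' can be improved in that generality.

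\item Like all statements about rays later than the first, ours concern the solution continued beyond the Cauchy horizon in comoving coordinates. They do not decide whether a given equation of state produces a visible singularity, and the example (\ref{press}) is not derived from one. Stability under nonspherical perturbations is not addressed here.
\end{enumerate}

\end{document}
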